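# Message Sharing and the Complete Rate Region of Gaussian Multiple Descriptions with Tree-Structured Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate region of the $L$-channel multiple descriptions problem for a vector Gaussian source under tree-structured covariance constraints, for every $L$ and every source dimension. The minimum sum rate of this problem was known. The region was open already for a scalar source with three descriptions, and for a vector source with only individual and central receivers. Our result holds in a larger class of networks, in which channels may be shared by nested sets of receivers. This class includes the Gaussian Gray–Wyner network with any number of receivers. In every case the combinatorial message sharing (CMS) scheme of Viswanatha, Akyol and Rose, with Gaussian codebooks, is optimal. We also show that the tree condition is sharp: when every description has its own receiver, correlated Gaussian quantization without shared codewords is optimal for all sources and distortions if and only if the receivers are tree-structured.

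## I. Introduction

In the multiple descriptions (MD) problem, an encoder produces $L$ messages, and each receiver reconstructs the source from a subset of them. For a scalar Gaussian source and $L=2$, Ozarow [3] proved that the El Gamal–Cover region [2] is complete. Zhang and Berger [4] added a codeword common to both descriptions, and Venkataramani, Kramer and Goyal [5] extended both schemes to $L$ channels.

Exact results for $L\geq3$ are scarce. For individual and central receivers, Wang and Viswanath [6] found the minimum sum rate of a vector Gaussian source, and its rate region for $L=2$. Chen [7] found the region for every $L$ when the source is scalar. Zhang, Kleijn and Østergaard [8] gave an outer bound for vector sources and proved it tight in the scalar case. Song, Chen, Wang and Liu [9] obtained certain supporting hyperplanes for nested receivers.

Xu, Chen and Wang [10] studied *tree-structured* constraints, in which any two receivers hear nested or disjoint sets of descriptions. They determined the minimum sum rate for vector sources. To our knowledge, the rate regions for the models of [6] and [10] have remained open for $L\geq 3$.

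In this paper we determine both regions. The argument has three parts. The first and third use the CMS principle of [1], which attaches a separate shared message to each subset of descriptions.

1. **The code.** We allow channels that are shared by nested sets of receivers, and show that one CMS codeword per channel is optimal. The models of [6] and [10] are the case with no shared channel. The Gray–Wyner network [11] is another special case. Its two-receiver Gaussian version has its own literature, e.g., [12], [13], and we claim no novelty for that version.

2. **The converse.** We order the descriptions by their weights in the rate objective. For each subset containing the current description, we treat the earlier descriptions of that subset as its shared message. We then apply Ozarow's argument once per subset, conditionally on that message. This works even when the order of the weights conflicts with the tree.

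3. **Sharpness.** For every receiver family that contains the singletons and is not tree-structured, a shared codeword improves strictly on correlated Gaussian quantization. This extends the three-description example of [1].

Several tools are borrowed. Noisy copies of the source as auxiliary variables come from [3], and were arranged in chains in [7], [8] and in trees in [10]. Successive quantization for MD appears in [14]. Lemma 4 is a matrix form of the martingale property behind Lehec's entropy representation [15], and is related to the Fisher information arguments of [16], [17]. The multipliers $N_j$ below play the role of channel enhancement [18].

Section II gives the definitions. Section III states the rate region and reduces its proof to three lemmas. Section IV proves the converse lemma. Section V computes a boundary point and proves sharpness. The other two lemmas are proved in the appendices.

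## II. Formal Definitions and Prior Results

Logarithms are natural. We write $[j]=\{1,\dots,j\}$, $\mathcal L=[L]$ and $U_{\mathcal K}=(U_j:j\in\mathcal K)$. For symmetric matrices, $\preceq$ is the positive semidefinite order and $|\cdot|$ is the determinant. Scalar functions, as in $S_+$ or $\min(S,c)$, act on the eigenvalues.

The source $X^n$ consists of independent copies of $X\sim\mathcal N(0,\Sigma)$ in $\mathbb R^m$, with $\Sigma\succ0$. A code consists of messages $M_j=f_j(X^n)$, $j\in\mathcal L$, where $M_j$ takes at most $e^{nR_j}$ values. For a finite-valued function $M$ of $X^n$, put
$$C(M)=\frac1n\sum_{t=1}^n E\big[\operatorname{Cov}(X_t\mid M)\big].$$
This is the smallest average error covariance of any reconstruction from $M$.

A receiver is a set $\mathcal K\subseteq\mathcal L$ with a constraint $D_{\mathcal K}\succ0$. Given a list $\mathcal F$ of receivers, the *rate region* $\mathcal R(D)$ consists of the $R\in\mathbb R_+^L$ with the following property. For every $\epsilon>0$, some code has rates at most $R_j+\epsilon$ and satisfies $C(M_{\mathcal K})\preceq D_{\mathcal K}+\epsilon I$ for all $\mathcal K\in\mathcal F$. The region is closed, and it is convex by time sharing. Setting $D_{\mathcal K}=\Sigma$ removes a receiver.

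### A. Hierarchical networks

A family of sets is *laminar* if any two members are nested or disjoint.

**Definition 1.** A *hierarchical network* consists of a rooted forest on $\mathcal L$ and a laminar family $\mathcal G$ of nonempty subsets of $\mathcal L$, called *groups*. Each group must be a union of whole trees of the forest. Let $p(j)$ be the parent of $j$, with $p(j)=0$ for a root. Let $\mathcal P_j$ consist of $j$ and its ancestors, with $\mathcal P_0=\emptyset$. The receivers are the paths $\mathcal P_1,\dots,\mathcal P_L$ and the groups.

Thus channel $j$ is shared by all path receivers at or below it. A set that is both a path and a group counts as two receivers. We assume $\mathcal L\in\mathcal G$, which loses no generality. A set of channels is *closed* if it contains all ancestors of its members. Every receiver hears a closed set.

Three special cases are of interest.

- With no edges and $\mathcal G=\{\mathcal L\}$, we have individual and central receivers [6]–[8].
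- With no edges and arbitrary laminar $\mathcal G$, we have tree-structured constraints [10].
- When the forest is a star, we have the Gray–Wyner network, with an optional central receiver.

### B. Prior results

For $Z\succeq0$, let $Y_Z^n$ be $X^n$ plus independent white $\mathcal N(0,Z)$ noise. We use the following facts.

*Ozarow's identity* [3]. If $S$ is a function of $S'$, the chain rule gives
$$I(M;S'|S)=I(M;Y|S)-I(M;Y|S')+I(M;S'|S,Y).\tag{1}$$

*De Bruijn's identity* [19]. For $Z\succ0$, let $\sigma_t=\nabla_{y_t}\log p(Y_Z^n|M)$ and $F(M;Z)=\frac1n\sum_tE[\sigma_t\sigma_t^T]$. Then
$$\nabla_Z\,\tfrac2n h(Y_Z^n|M)=F(M;Z).\tag{2}$$

*The covering lemma* [20, Ch. 3]. For finite alphabets, let $(v^n,s^n)$ be jointly typical, and draw $e^{nR}$ codewords independently from $\prod_tP_{U|V}(\cdot|v_t)$. If $R>I(U;S|V)$, then with probability tending to one some codeword is jointly typical with $(v^n,s^n)$, for a slightly larger typicality parameter.

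## III. The Rate Region

We first explain the argument for three descriptions, and then treat the general case.

### A. 3-Descriptions scenario

Consider the receivers $\{1\},\{2\},\{3\},\{1,3\},\{1,2,3\}$ and the objective $\sum_j\alpha_jR_j$ with $\alpha_1>\alpha_2>\alpha_3$. The weights call for the encoding order $1,2,3$. The tree, however, joins descriptions 1 and 3 first.

We reconcile the two by regarding $M_1$ as a message shared by $\{1,2\}$ and $\{1,3\}$:
$$nR_3\geq I(M_3;M_1)+I(M_3;M_2|M_1)+I(M_3;X^n|M_1,M_2).$$
We apply (1) to the first term with noise $Z$, and to the second with a smaller noise $Z'$. This gives
$$\begin{aligned}nR_3\geq{}& I(M_3;Y^n_Z)+\big[I(M_3;Y^n_{Z'}|M_1)-I(M_3;Y^n_Z|M_1)\big]\\&+\big[I(M_3;X^n|M_1,M_2)-I(M_3;Y^n_{Z'}|M_1,M_2)\big].\end{aligned}$$

Each receiver that hears description 3 is thus assigned an interval of noise levels. We do the same for the other descriptions. In the weighted sum, each set of messages contributes once positively and at most once negatively for each receiver. At a stationary choice of the noises, the negative contribution always lies on the noisier interval. A monotonicity property of Fisher information then shows that no code improves on the Gaussian value.

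### B. $L$-Channel case

**Definition 2.** Let $(X,U_1,\dots,U_L)$ be zero-mean and jointly Gaussian, with nonsingular covariance and each $U_j$ of dimension at most $2m$. For a closed set $\mathcal Q$, put
$$\rho(\mathcal Q)=\sum_{j\in\mathcal Q}h(U_j|U_{\mathcal P_{p(j)}})-h(U_{\mathcal Q}|X).$$
The *Gaussian CMS region* $\mathcal R_G(D)$ consists of the $R\in\mathbb R_+^L$ for which some such vectors satisfy
$$\operatorname{Cov}(X|U_{\mathcal K})\preceq D_{\mathcal K}\quad(\mathcal K\in\mathcal F),\qquad \sum_{j\in\mathcal Q}R_j\geq\rho(\mathcal Q)\quad(\mathcal Q\text{ closed}).$$

These are the covering conditions of [1, Theorem 1], with one codebook per channel and no refinement codebooks. If the forest has no edges, they describe correlated Gaussian quantization.

**Theorem 1.** For every hierarchical network, every $\Sigma\succ0$ and all $D_{\mathcal K}\succ0$, the rate region $\mathcal R(D)$ is the closed convex hull of $\mathcal R_G(D)$.

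*Remark 1.* The theorem also covers constraints of the form $\operatorname{tr}(A\,C(M_{\mathcal K}))\leq d$ with $A\succeq0$, such as mean squared error on selected components. The region is then the union of $\mathcal R(D)$ over the matrices that meet these constraints. Indeed, along a subsequence of codes the matrices $C(M_{\mathcal K})\preceq\Sigma$ converge, and the limits are nonsingular because the rates are bounded.

We now define the stationary points mentioned above. Suppose the channels are numbered so that
$$\alpha_1\geq\dots\geq\alpha_L>0,\qquad p(j)<j.\tag{3}$$
We use the following $m\times m$ symmetric matrices.

- For each channel $j$, a matrix $B_j$, representing the error covariance given $\mathcal P_j$. Set $B_0=\Sigma$.
- For each group $\mathcal A$ and $j\in\mathcal A$, a matrix $K_{j,\mathcal A}$, representing the error covariance given $\mathcal A\cap[j]$. Set $\bar K_{j,\mathcal A}=K_{l,\mathcal A}$ if $l$ immediately precedes $j$ in $\mathcal A$, and $\bar K_{j,\mathcal A}=\Sigma$ if $j=\min\mathcal A$.
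- For the same pairs, a noise covariance $Z_{j,\mathcal A}$. Set $Z^+_{j,\mathcal A}=Z_{j,\mathcal A^+}$, where $\mathcal A^+$ is the smallest group strictly containing $\mathcal A$, and set $Z^+_{j,\mathcal L}=0$.

For a fixed channel $j$, let $\mathcal A^1\subset\dots\subset\mathcal A^k=\mathcal L$ be the groups containing it, and put $Z_j=Z_{j,\mathcal A^1}$. The *levels* of $j$ are
$$\begin{aligned}(\mathcal S^0,\bar K^0,K^0,Z^0)&=(\mathcal P_{p(j)},\,B_{p(j)},\,B_j,\,Z_j),\\ (\mathcal S^i,\bar K^i,K^i,Z^i)&=(\mathcal A^i\cap[j-1],\,\bar K_{j,\mathcal A^i},\,K_{j,\mathcal A^i},\,Z^+_{j,\mathcal A^i}),\quad 1\leq i\leq k.\end{aligned}$$
Then $\mathcal S^0\subseteq\dots\subseteq\mathcal S^k=[j-1]$, $Z^{i-1}=Z_{j,\mathcal A^i}$ and $Z^k=0$. For a receiver $\mathcal K$, write $K_{\mathcal K}=B_j$ if it is the path $\mathcal P_j$, and $K_{\mathcal K}=K_{\max\mathcal A,\mathcal A}$ if it is the group $\mathcal A$.

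**Definition 3.** These matrices, together with multipliers $\Lambda_{\mathcal K}\succ0$ for $\mathcal K\in\mathcal F$, form a *balanced system* if the following hold.

**(B1)** We have $0\prec B_j\preceq B_{p(j)}$, $\ 0\prec K_{j,\mathcal A}\preceq\bar K_{j,\mathcal A}$ and $Z_{j,\mathcal A}\succ Z^+_{j,\mathcal A}$. Moreover, $Z_{j,\mathcal A}$ is nondecreasing in $j\in\mathcal A$.

**(B2)** For every channel and $0\leq i<k$,
$$(K^i+Z^i)^{-1}-(\bar K^i+Z^i)^{-1}=(K^{i+1}+Z^i)^{-1}-(\bar K^{i+1}+Z^i)^{-1}.$$

**(B3)** Put
$$W_{j,\mathcal A}=\alpha_j\big[(K_{j,\mathcal A}+Z^+_{j,\mathcal A})^{-1}-(K_{j,\mathcal A}+Z_{j,\mathcal A})^{-1}\big],$$
and define $\bar W_{j,\mathcal A}$ in the same way from $\bar K_{j,\mathcal A}$. Then $W_{l,\mathcal A}=\bar W_{j,\mathcal A}$ for consecutive $l<j$ in $\mathcal A$, and $W_{\max\mathcal A,\mathcal A}=\Lambda_{\mathcal A}$.

**(B4)** There are $\Pi_j,\bar\Pi_j,N_j\succeq0$ such that
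$$\alpha_j(B_j+Z_j)^{-1}=\Pi_j+N_j,\qquad\alpha_j(B_{p(j)}+Z_j)^{-1}=\bar\Pi_j+N_j,$$
$$N_j(B_{p(j)}-B_j)=0,\qquad\Pi_j=\Lambda_{\mathcal P_j}+\sum_{l:\,p(l)=j}\bar\Pi_l.$$

A channel and its parent lie in the same groups. Hence (B1) gives $Z_j\succeq Z_{p(j)}$ for every non-root $j$.

With $g^i(Z)=\frac12\log\big(|\bar K^i+Z|/|K^i+Z|\big)$, the rate of channel $j$ in a balanced system is
$$r_j=g^0(Z^0)+\sum_{i=1}^k\big[g^i(Z^i)-g^i(Z^{i-1})\big].\tag{4}$$

The next three lemmas say that a balanced system is realizable, is globally optimal, and exists.

**Lemma 1.** For every balanced system there are $m$-dimensional vectors $U_j$, jointly Gaussian with $X$ and with nonsingular joint covariance, such that $\operatorname{Cov}(X|U_{\mathcal K})=K_{\mathcal K}$ for all $\mathcal K\in\mathcal F$ and
$$r_j=I(U_j;X,U_{[j-1]}\,|\,U_{\mathcal P_{p(j)}}).\tag{5}$$

**Lemma 2.** For every balanced system and every code,
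$$2\sum_j\alpha_j(R_j-r_j)\geq\sum_{\mathcal K\in\mathcal F}\operatorname{tr}\Lambda_{\mathcal K}\big(K_{\mathcal K}-C(M_{\mathcal K})\big).$$

**Lemma 3.** For all weights satisfying (3) and every $\epsilon\in(0,1)$, there is a balanced system such that, for all $\mathcal K\in\mathcal F$,
$$\operatorname{tr}\Lambda_{\mathcal K}(K_{\mathcal K}-D_{\mathcal K})\geq\epsilon^{-1}\operatorname{tr}(K_{\mathcal K}-D_{\mathcal K})_+-\epsilon\operatorname{tr}D_{\mathcal K}.$$

*Proof of Theorem 1.* Both regions are closed convex subsets of $\mathbb R^L_+$ that are preserved when rates increase. It therefore suffices to compare the infima of $\sum_j\mu_jR_j$ for positive weights $\mu_j$.

Put $\alpha_j=\min_{i\in\mathcal P_j}\mu_i$, and renumber the channels so that (3) holds. For a vector $r\geq0$, let $r^\uparrow$ be obtained by moving each $r_j$ to a channel of $\mathcal P_j$ that attains this minimum. Then $\sum_j\mu_jr_j^\uparrow=\sum_j\alpha_jr_j$. If $r$ is achievable, so is $r^\uparrow$, because receivers hear closed sets.

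*Achievability.* Let $R\in\mathcal R_G(D)$, with vectors $U_j$, and define $r$ by (5). Since $r_j=\rho([j])-\rho([j-1])$, summation by parts gives
$$\sum_j\mu_jR_j\geq\sum_j\alpha_jR_j\geq\sum_j\alpha_jr_j.$$
It remains to show that $r\in\mathcal R(D)$.

Quantize $X$ and the $U_j$ on successively finer finite partitions, with quantized values converging in mean square. The rate (5) is a difference of two finite mutual informations, so its quantized version converges to it.

Fix a fine quantization. For each tuple of codewords of the ancestors of $j$, draw a codebook of rate slightly above $r_j$ from the conditional law of $U_j$. For $j=1,\dots,L$, the encoder selects a codeword jointly typical with the quantized source and all earlier selections. The covering lemma shows that this succeeds with probability tending to one.

A receiver hears a closed set, so it can identify its codewords. It applies the linear estimator of $X$ from $U_{\mathcal K}$ to them. By typicality, its error covariance relative to the quantized source approaches the single-letter value. The triangle inequality in $L^2$ accounts for the quantization of $X$. Hence $r\in\mathcal R(D)$.

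*Converse.* Let $R\in\mathcal R(D)$, and take the system of Lemma 3. Lemma 2 gives
$$2\sum_j\mu_jR_j\geq2\sum_j\alpha_jr_j+\epsilon^{-1}\sum_{\mathcal K}\operatorname{tr}(K_{\mathcal K}-D_{\mathcal K})_+-\epsilon\sum_{\mathcal K}\operatorname{tr}D_{\mathcal K}.$$
By Lemma 1, $r\geq0$. As $\epsilon\to0$, we therefore have $K_{\mathcal K}\preceq D_{\mathcal K}+O(\epsilon)I$ and $\sum_j\alpha_jr_j\leq\sum_j\mu_jR_j+O(\epsilon)$.

To remove the excess distortion, fix $\eta>0$. For each root $j$, append to the vector $U_j$ of Lemma 1 the observation $\sqrt\eta X$ plus independent standard Gaussian noise. Every receiver hears a root, so its error covariance is now at most $(K_{\mathcal K}^{-1}+\eta I)^{-1}$. This is at most $D_{\mathcal K}$ for small $\epsilon$. Each rate (5) increases by at most $\frac12\log|I+\eta\Sigma|$.

Since conditioning reduces entropy, the rates (5) satisfy $\sum_{j\in\mathcal Q}r_j\geq\rho(\mathcal Q)$ for every closed $\mathcal Q$. Passing to $r^\uparrow$ does not decrease these sums. Thus the new vector $r^\uparrow$ lies in $\mathcal R_G(D)$. Letting $\epsilon\to0$ and then $\eta\to0$ completes the proof. ∎

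## IV. The Converse

### A. A monotone matrix

For a finite-valued function $M$ of $X^n$ and a reference covariance $K\succ0$, define
$$\begin{aligned}\varphi(M,K;Z)&=\log|2\pi e(K+Z)|-\tfrac2nh(Y_Z^n|M),&&Z\succeq0,\\ \Delta(M,K;Z)&=(K+Z)F(M;Z)(K+Z)-(K+Z),&&Z\succ0.\end{aligned}$$
Both vanish when $M$ is constant and $K=\Sigma$.

**Lemma 4.**

(a) $\Delta(M,K;Z)\succeq K-C(M)$.

(b) If $M$ is a function of $M'$ and $Z\succeq Z'\succ0$, then $\Delta(M,K;Z)\preceq\Delta(M',K;Z')$.

(c) If $N$ is symmetric and $N(K-K')=0$, then $\operatorname{tr}N\Delta(M,K;Z)=\operatorname{tr}N\Delta(M,K';Z)$.

(d) Let $Z\succ Z^+\succeq0$, $\Theta=(K+Z^+)^{-1}$ and $\Gamma=\Theta-(K+Z)^{-1}$. Then
$$\varphi(M,K;Z^+)-\varphi(M,K;Z)=\int_0^1\operatorname{tr}\big[\Gamma\,\Delta(M,K;(\Theta-s\Gamma)^{-1}-K)\big]\,ds.$$

(e) For $Z\succ0$,
$$\varphi(M,K;Z)=\int_0^1\operatorname{tr}\big[(K+Z)^{-1}\Delta(M,K;s^{-1}(K+Z)-K)\big]\,ds.$$

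*Proof.* Differentiating the Gaussian kernel gives $E[X_t|Y_Z^n,M]=Y_{Z,t}+Z\sigma_t$. Put
$$v_t=K\sigma_t+E[X_t|Y_Z^n,M]=(K+Z)\sigma_t+Y_{Z,t}.$$
Integration by parts gives $E[\sigma_t|M]=0$ and $E[\sigma_tY_{Z,t}^T]=-I$. Hence
$$\frac1n\sum_tE[v_tv_t^T]=\Delta(M,K;Z)+\Sigma-K.\tag{6}$$
Since $E[v_t|M]=E[X_t|M]$, Jensen's inequality bounds (6) below by $\Sigma-C(M)$. This proves (a).

For (b), realize $Y_Z^n$ as $Y_{Z'}^n$ plus independent noise, and use primes for the quantities attached to $(M',Z')$. Differentiating the convolution gives $\sigma_t=E[\sigma_t'|Y_Z^n,M]$. With the tower property, this yields $v_t=E[v_t'|Y_Z^n,M]$. Now apply Jensen's inequality to (6).

Part (c) follows from $NK=NK'$ and $KN=K'N$.

For (d) and (e), take $(K+Z)^{-1}$ as the variable. By (2),
$$d\varphi=\operatorname{tr}\big[\big((K+Z)^{-1}-F\big)\,dZ\big]=\operatorname{tr}\big[\Delta\,d\big((K+Z)^{-1}\big)\big].$$
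We integrate along the two stated segments and check the limits as $s\to0$.

In (d), the noise decreases to $Z^+$. The mutual information between $M$ and the no\-isy source is lower semicontinuous under weak convergence, and by data processing it is at most its value at $Z^+$. So $\varphi$ is continuous at this endpoint, even when $Z^+$ is singular.

In (e), all eigenvalues of the noise covariance tend to infinity. Then $\varphi\to0$, because $\frac2nh(Y^n_Z|M)$ lies between $\log|2\pi eZ|$ and $\log|2\pi e(\Sigma+Z)|$ for every $Z\succ0$.

By (a), both integrands are bounded below, so the integrals converge absolutely. ∎

### B. Proof of Lemma 2

Fix a channel $j$ and write $Y^{(i)}=Y^n_{Z^i}$. The chain rule gives
$$nR_j\geq H(M_j|M_{\mathcal S^0})=\sum_{i=0}^{k-1}I(M_j;M_{\mathcal S^{i+1}}|M_{\mathcal S^i})+I(M_j;X^n|M_{\mathcal S^k}).$$
Apply (1) to the $i$th term with $Y=Y^{(i)}$, and drop its last term:
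$$nR_j\geq I(M_j;Y^{(0)}|M_{\mathcal S^0})+\sum_{i=1}^k\Big[I(M_j;Y^{(i)}|M_{\mathcal S^i})-I(M_j;Y^{(i-1)}|M_{\mathcal S^i})\Big].\tag{7}$$
Subtracting (4), we obtain
$$2\alpha_j(R_j-r_j)\geq T_j+\sum_{\mathcal A\in\mathcal G:\,j\in\mathcal A}(a_{j,\mathcal A}-\bar a_{j,\mathcal A}),\tag{8}$$
where
$$\begin{aligned}T_j&=\alpha_j\big[\varphi(M_{\mathcal P_j},B_j;Z_j)-\varphi(M_{\mathcal P_{p(j)}},B_{p(j)};Z_j)\big],\\ a_{j,\mathcal A}&=\alpha_j\big[\varphi(M_{\mathcal A\cap[j]},K_{j,\mathcal A};Z^+_{j,\mathcal A})-\varphi(M_{\mathcal A\cap[j]},K_{j,\mathcal A};Z_{j,\mathcal A})\big].\end{aligned}$$
The term $\bar a_{j,\mathcal A}$ is defined like $a_{j,\mathcal A}$, with $M_{\mathcal A\cap[j-1]}$ and $\bar K_{j,\mathcal A}$. We sum (8) over $j$ and treat groups and paths separately.

*Groups.* Let $l<j$ be consecutive in $\mathcal A$. Both $a_{l,\mathcal A}$ and $\bar a_{j,\mathcal A}$ involve $M=M_{\mathcal A\cap[l]}$ and $K=K_{l,\mathcal A}$. Put $W=W_{l,\mathcal A}=\bar W_{j,\mathcal A}\succ0$. By Lemma 4(d), the two terms equal
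$$\int_0^1\operatorname{tr}\big[W\Delta(M,K;\Theta_u(s)^{-1}-K)\big]ds,\qquad\Theta_u(s)=(K+Z^+_{u,\mathcal A})^{-1}-\frac{sW}{\alpha_u},$$
for $u=l$ and $u=j$, respectively.

Since $Z^+_{l,\mathcal A}\preceq Z^+_{j,\mathcal A}$ and $\alpha_l\geq\alpha_j$, we have $\Theta_l(s)\succeq\Theta_j(s)\succ0$. Lemma 4(b) therefore gives $a_{l,\mathcal A}\geq\bar a_{j,\mathcal A}$.

For the first member of $\mathcal A$, the term $\bar a$ is zero. For the last member, $W=\Lambda_{\mathcal A}$, and we apply Lemma 4(a) and (d). Thus
$$\sum_{j\in\mathcal A}(a_{j,\mathcal A}-\bar a_{j,\mathcal A})\geq a_{\max\mathcal A,\mathcal A}\geq\operatorname{tr}\Lambda_{\mathcal A}\big(K_{\mathcal A}-C(M_{\mathcal A})\big).\tag{9}$$

*Paths.* For $s\in(0,1)$, put
$$\begin{aligned}\Delta_j&=\Delta\big(M_{\mathcal P_j},B_j;\,s^{-1}(B_j+Z_j)-B_j\big),\\ \bar\Delta_j&=\Delta\big(M_{\mathcal P_{p(j)}},B_{p(j)};\,s^{-1}(B_{p(j)}+Z_j)-B_{p(j)}\big).\end{aligned}$$
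By Lemma 4(e) and (B4),
$$T_j=\int_0^1\Big[\operatorname{tr}\Pi_j\Delta_j-\operatorname{tr}\bar\Pi_j\bar\Delta_j+\operatorname{tr}N_j(\Delta_j-\bar\Delta_j)\Big]ds.$$

The noise in $\bar\Delta_j$ exceeds that in $\Delta_j$ by $(s^{-1}-1)(B_{p(j)}-B_j)\succeq0$. Apply Lemma 4(b) with reference covariance $B_{p(j)}$, and then Lemma 4(c). This shows that the last term of the integrand is nonnegative.

For a root, $\bar\Delta_j=0$. For any other channel, $Z_j\succeq Z_{p(j)}$, so Lemma 4(b) gives $\bar\Delta_j\preceq\Delta_{p(j)}$. Collecting the terms of each parent, and using (B4) and Lemma 4(a), we get
$$\sum_jT_j\geq\int_0^1\sum_j\operatorname{tr}\Lambda_{\mathcal P_j}\Delta_j\,ds\geq\sum_j\operatorname{tr}\Lambda_{\mathcal P_j}\big(B_j-C(M_{\mathcal P_j})\big).\tag{10}$$
Inequalities (8)–(10) prove the lemma. ∎

## V. Boundary Points and Strict Improvement

### A. Points on the boundary

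By Lemmas 1 and 2, any balanced system certifies a boundary point.

**Example 1.** Take the network of Section III-A, with $\Sigma=1$, $\alpha=(12,9,8)$ and
$$D_1=D_2=\tfrac12,\qquad D_3=\tfrac{11}{19},\qquad D_{13}=\tfrac14,\qquad D_{123}=\tfrac1{12}.$$
Let $\mathcal A=\{1,3\}$. The following values form a balanced system with $N_j=0$. The multipliers are read off from (B3) and (B4).

| $j$ | $B_j$ | $K_{j,\mathcal A}$ | $Z_{j,\mathcal A}$ | $K_{j,\mathcal L}$ | $Z_{j,\mathcal L}$ | $e^{2r_j}$ |
|---|---|---|---|---|---|---|
| 1 | $1/2$ | $1/2$ | $151/418$ | $1/2$ | $3/10$ | $2$ |
| 2 | $1/2$ | – | – | $1/4$ | $1/2$ | $9/4$ |
| 3 | $11/19$ | $1/4$ | $1$ | $1/12$ | $3/4$ | $475/144$ |

Hence
$$\min_{R\in\mathcal R(D)}(12R_1+9R_2+8R_3)=6\log2+\tfrac92\log\tfrac94+4\log\tfrac{475}{144}.$$
The minimum is attained by $U_j=X+V_j$, where $(V_1,V_2,V_3)$ is Gaussian and independent of $X$, with covariance
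$$\begin{bmatrix}1&-1/3&-1/2\\-1/3&1&-13/30\\-1/2&-13/30&11/8\end{bmatrix}.$$

### B. Strict improvement outside the laminar case

Now let $\mathcal F$ be any family of nonempty subsets of $\mathcal L$ that contains all singletons. Define $\mathcal R_G(D)$ using the forest with no edges, so that no codeword is shared.

**Theorem 2.** The region $\mathcal R(D)$ equals the closed convex hull of $\mathcal R_G(D)$ for all Gaussian sources and all $D$ if and only if $\mathcal F$ is laminar.

*Remark 2.* The scheme used below is the one in [1, Theorem 4]. It places a single codeword in two descriptions.

*Proof.* Sufficiency is Theorem 1. Suppose that $\mathcal F$ is not laminar. After renumbering, there are $\mathcal A,\mathcal B\in\mathcal F$ with $1\in\mathcal A\setminus\mathcal B$, $\,2\in\mathcal A\cap\mathcal B$ and $3\in\mathcal B\setminus\mathcal A$.

Let $X\sim\mathcal N(0,1)$, $D_1=D_2=D_3=3/4$ and $D_{\mathcal A}=D_{\mathcal B}=1/2$. Set all other constraints to $1$. Put $u=\frac12\log\frac43$ and $v=\frac12\log2$.

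By [2], [3], two descriptions of rates $u$ and $v-u$ achieve side distortions $3/4$ and central distortion $1/2$. Send the first on channels 1 and 3, and the second on channel 2. This shows that
$$R^*=(u,\,v-u,\,u,\,0,\dots,0)\in\mathcal R(D).$$

Suppose that $R^*$ lies in the closed convex hull of $\mathcal R_G(D)$. Since $\rho(\mathcal Q)\geq I(X;U_{\mathcal Q})$, the four affine functions
$$R_1-u,\qquad R_3-u,\qquad\sum_{j>3}R_j,\qquad\sum_{j\neq3}R_j-v$$
are nonnegative on $\mathcal R_G(D)$. They all vanish at $R^*$, so their sum has infimum zero on $\mathcal R_G(D)$. Hence some sequence in $\mathcal R_G(D)$ converges to $R^*$.

Along this sequence, the constraints for $\mathcal L$ and $\mathcal L\setminus\{1\}$ give
$$\begin{aligned}\sum_jR_j&\geq I(X;U_3)+I(X;U_{\mathcal L\setminus\{3\}})+I(U_2;U_3|X)\geq u+v+I(U_2;U_3|X),\\ \sum_{j\neq1}R_j&\geq I(X;U_{\mathcal L\setminus\{1\}})+I(U_2;U_3)\geq v+I(U_2;U_3).\end{aligned}$$
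The left sides tend to $u+v$ and $v$. Thus both $I(U_2;U_3|X)$ and $I(U_2;U_3)$ tend to zero.

For $j=2,3$, let $\xi_j$ be $E[X|U_j]$ scaled to unit variance. The distortion constraints give $c_j=E[X\xi_j]\geq1/2$. By joint Gaussianity, both $E[\xi_2\xi_3]$ and the conditional covariance $E[\xi_2\xi_3]-c_2c_3$ tend to zero. This contradicts $c_2c_3\geq1/4$. ∎

## VI. Conclusion

Gaussian CMS achieves the complete rate region of every hierarchical network for vector Gaussian sources. This settles the MD rate region for individual and central receivers, and more generally for tree-structured constraints. When every description has its own receiver, laminarity is exactly the condition under which correlated Gaussian quantization is always sufficient. We do not determine the region for general non-laminar families, or for groups that contain only part of a tree of shared channels.

## Appendix A: Proof of Lemma 1

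We construct the vectors in order, choosing $U_j$ so that the terms dropped in (7) vanish. Suppose that $U_{[j-1]}$ has been constructed. By induction, $\operatorname{Cov}(X|U_{\mathcal S^i})=\bar K^i$ at each level of $j$. Put $\hat X^i=E[X|U_{\mathcal S^i}]$, and let $Y^i$ be $X$ plus $\mathcal N(0,Z^i)$ noise independent of everything else.

Take a fresh standard Gaussian vector $\zeta$, and set
$$V^k=\big[(K^k)^{-1}-(\bar K^k)^{-1}\big]^{1/2}(X-\hat X^k)+\zeta.$$
This vector is independent of $U_{\mathcal S^k}$.

Suppose that $V^{i+1}$ is independent of $U_{\mathcal S^{i+1}}$. Regress it on $Y^i-\hat X^{i+1}$:
$$V^{i+1}=A_i(Y^i-\hat X^{i+1})+\zeta_i.$$
The regressor is also independent of $U_{\mathcal S^{i+1}}$, so $\zeta_i$ is independent of $(Y^i,U_{\mathcal S^{i+1}})$. Define
$$V^i=V^{i+1}+A_i(\hat X^{i+1}-\hat X^i)=A_i(Y^i-\hat X^i)+\zeta_i.$$
The second expression shows that $V^i$ is independent of $U_{\mathcal S^i}$, so the recursion continues.

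Set $U_j=V^0$. By the first expression, $U_j$ is a linear function of $(X,U_{[j-1]})$ plus $\zeta$. Hence the joint covariance remains nonsingular, and the noises in the $Y^i$ are independent of $(X,U_{[j]})$.

The difference $U_j-V^i$ is a function of $U_{\mathcal S^i}$. For $i=k$, this gives $\operatorname{Cov}(X|U_{\mathcal S^k},U_j)=K^k$.

For $i<k$, observing $U_j$ is equivalent to observing $A_iY^i+\zeta_i$, given either $U_{\mathcal S^i}$ or $U_{\mathcal S^{i+1}}$. This has two consequences. First,
$$I(U_j;U_{\mathcal S^{i+1}}\mid U_{\mathcal S^i},Y^i)=0.\tag{11}$$
Second, $U_j$ increases the inverse conditional covariance of $Y^i$ by the same matrix under both conditionings. So the actual conditional covariances satisfy (B2), which determines level $i$ from level $i+1$. By downward induction, $\operatorname{Cov}(X|U_{\mathcal S^i},U_j)=K^i$ for every $i$.

Finally, expand $I(U_j;X,U_{[j-1]}|U_{\mathcal S^0})$ as in the derivation of (7). By (11) no term is lost, and the result is (4). ∎

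## Appendix B: Proof of Lemma 3

We apply Brouwer's fixed point theorem. Let $c=\alpha_1/\epsilon$, and let $n_j$ be the number of nodes in the subtree rooted at $j$. The domain is the compact convex set of symmetric matrices satisfying
$$0\preceq E_{j,\mathcal A}\preceq cI,\qquad\epsilon I\preceq\Pi_j\preceq n_j\epsilon^{-1}I,\qquad\epsilon I\preceq\Lambda_{\mathcal K}\preceq\epsilon^{-1}I.$$
Put $Z_{j,\mathcal A}=\sum_{\mathcal A'\in\mathcal G,\,\mathcal A'\supseteq\mathcal A}E_{j,\mathcal A'}$, so that $E_{j,\mathcal A}=Z_{j,\mathcal A}-Z^+_{j,\mathcal A}$.

For a symmetric $S$, let $\langle S\rangle=S+\lambda I$, where $\lambda\geq0$ is the least number that makes this matrix positive semidefinite. The map below uses this shift and one truncation. We will show that neither is active at a fixed point.

### 1) The map

*Paths.* For $j=1,\dots,L$, put $\bar G_j=\Sigma+Z_j$ if $j$ is a root, and $\bar G_j=G_{p(j)}+\langle Z_j-Z_{p(j)}\rangle$ otherwise. With $S=\Pi_j^{1/2}\bar G_j\Pi_j^{1/2}\succ0$, define
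$$\begin{aligned}G_j&=\Pi_j^{-1/2}\min(S,\alpha_j)\,\Pi_j^{-1/2},\\ N_j&=\Pi_j^{1/2}(\alpha_jS^{-1}-I)_+\Pi_j^{1/2},\\ \bar\Pi_j&=\Pi_j^{1/2}\min(\alpha_jS^{-1},1)\,\Pi_j^{1/2}.\end{aligned}$$
Diagonalizing $S$ shows that
$$\alpha_jG_j^{-1}=\Pi_j+N_j,\qquad\alpha_j\bar G_j^{-1}=\bar\Pi_j+N_j,\qquad N_j(\bar G_j-G_j)=0.\tag{12}$$
It also shows that $0\prec G_j\preceq\bar G_j$, $\ G_j\preceq\alpha_j\Pi_j^{-1}\preceq cI$ and $0\preceq\bar\Pi_j\preceq\Pi_j$. For the smallest group $\mathcal A$ containing $j$, put $J_{j,\mathcal A}=G_j^{-1}-\bar G_j^{-1}\succeq0$.

*Groups.* Process the groups in order of increasing size. Fix $\mathcal A$, and let $l$ denote the predecessor of $j$ in $\mathcal A$. We omit the index $\mathcal A$ on $Q$, $H$ and $W$.

Moving forward through $\mathcal A$, put $\bar Q_j=\Sigma+Z_{j,\mathcal A}$ for the first member, and $\bar Q_j=Q_l+\langle Z_{j,\mathcal A}-Z_{l,\mathcal A}\rangle$ for the others. Put
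$$Q_j=\min\big((\bar Q_j^{-1}+J_{j,\mathcal A})^{-1},\,c\big).\tag{13}$$
Then $0\prec Q_j\preceq\bar Q_j$.

Moving backward from $W_{\max\mathcal A}=\Lambda_{\mathcal A}$, put
$$\begin{gathered}H_j=(Q_j^{-1}+W_j/\alpha_j)^{-1},\qquad E'_{j,\mathcal A}=Q_j-H_j,\\ \bar H_j=\bar Q_j-E'_{j,\mathcal A},\qquad W_l=\alpha_j(\bar H_j^{-1}-\bar Q_j^{-1}).\end{gathered}\tag{14}$$
By backward induction, $W_j\succ0$, $\ 0\prec H_j\prec Q_j\preceq cI$ and $H_j\preceq\bar H_j\prec\bar Q_j$. If $\mathcal A\neq\mathcal L$, put $J_{j,\mathcal A^+}=H_j^{-1}-\bar H_j^{-1}\succeq0$.

*Output.* Define $B_j=G_j-Z_j$ and $K_{j,\mathcal A}=Q_j-Z_{j,\mathcal A}$. The map returns the matrices $E'_{j,\mathcal A}$ together with
$$\Pi_j'=\Lambda_{\mathcal P_j}+\sum_{l:\,p(l)=j}\bar\Pi_l,\qquad\Lambda'_{\mathcal K}=\operatorname{Proj}(\Lambda_{\mathcal K}+K_{\mathcal K}-D_{\mathcal K}).$$
Here $\operatorname{Proj}$ is the Frobenius projection onto $\{\epsilon I\preceq\Lambda\preceq\epsilon^{-1}I\}$. The map is continuous and sends the domain into itself, so it has a fixed point. We work at this point from now on.

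### 2) The shifts are inactive

We show that $Z_{j,\mathcal A}$ is nondecreasing in $j$, by induction from larger groups to smaller ones. Let $l<j$ be consecutive in $\mathcal A$. Then $Z^+_{j,\mathcal A}\succeq Z^+_{l,\mathcal A}$, either by the induction hypothesis or because both are zero.

Write $\bar Q_j-Q_l=Z_{j,\mathcal A}-Z_{l,\mathcal A}+\lambda I$, and suppose that $\lambda>0$. By minimality of $\lambda$, this matrix is singular. Since $E'=E$,
$$\bar H_j-H_l=Z^+_{j,\mathcal A}-Z^+_{l,\mathcal A}+\lambda I\succ0.$$
By (14) and $\alpha_j\leq\alpha_l$,
$$\bar Q_j^{-1}=\bar H_j^{-1}-W_l/\alpha_j\prec H_l^{-1}-W_l/\alpha_l=Q_l^{-1}.$$
Thus $\bar Q_j-Q_l\succ0$, which is a contradiction. Hence $\lambda=0$.

In particular $Z_j\succeq Z_{p(j)}$, so the shifts on the paths vanish as well. Consequently,
$$\begin{gathered}\bar G_j=B_{p(j)}+Z_j,\qquad\bar Q_j=\bar K_{j,\mathcal A}+Z_{j,\mathcal A},\\ H_j=K_{j,\mathcal A}+Z^+_{j,\mathcal A},\qquad\bar H_j=\bar K_{j,\mathcal A}+Z^+_{j,\mathcal A}.\end{gathered}$$
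It follows that $B_j\preceq B_{p(j)}$ and $K_{j,\mathcal A}\preceq\bar K_{j,\mathcal A}\preceq\Sigma$. Equation (14) gives (B3) and $Z_{j,\mathcal A}\succ Z^+_{j,\mathcal A}$. Equation (12), with $\Pi'=\Pi$, gives (B4).

### 3) The truncation is inactive

We show by induction on $j$ that the truncation in (13) has no effect, and that $K^{i+1}\preceq K^i$ at the levels of $j$.

We first claim that $\bar K^{i+1}\preceq\bar K^i$. This is clear if $\mathcal S^i=\emptyset$, since then $\bar K^i=\Sigma$. Otherwise, $\bar K^i$ is the covariance at a level of an earlier channel $l$. Here $l=p(j)$ if $i=0$, and $l$ is the predecessor of $j$ in $\mathcal A^i$ if $i\geq1$. By Definition 1, the next level of $l$ belongs to the group $\mathcal A^{i+1}$. Monotonicity along that group and the induction hypothesis give
$$\bar K^{i+1}\preceq K_{l,\mathcal A^{i+1}}\preceq\bar K^i.$$

By this claim, the matrix in (13) for $\mathcal A^{i+1}$, before truncation, satisfies
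$$\Big[(\bar K^{i+1}+Z^i)^{-1}+(K^i+Z^i)^{-1}-(\bar K^i+Z^i)^{-1}\Big]^{-1}\preceq K^i+Z^i.$$
The right side is $G_j$ or one of the matrices $H_j$, so it is at most $cI$. Thus no truncation occurs, (B2) holds, and $K^{i+1}\preceq K^i$.

At the top level, $K^k$ is the matrix $H_j\succ0$ of the group $\mathcal L$. Hence every $K^i$ is positive definite. This completes (B1), so the system is balanced.

### 4) The multipliers

Put $S=K_{\mathcal K}-D_{\mathcal K}$. The equation $\Lambda_{\mathcal K}=\operatorname{Proj}(\Lambda_{\mathcal K}+S)$ says that $\Lambda_{\mathcal K}$ maximizes $\operatorname{tr}\Lambda S$ over $\epsilon I\preceq\Lambda\preceq\epsilon^{-1}I$. Therefore
$$\operatorname{tr}\Lambda_{\mathcal K}S=\epsilon^{-1}\operatorname{tr}S_+-\epsilon\operatorname{tr}(-S)_+.$$
Since $K_{\mathcal K}\succ0$, we have $\operatorname{tr}(-S)_+\leq\operatorname{tr}D_{\mathcal K}$, which proves the lemma. ∎
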